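\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bbp}{\mathbb P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\var}{var}

\title{Ulam approximation of random invariant densities on arbitrary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

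\begin{document}

\begin{abstract}
We prove that Ulam's method converges fibrewise to the random absolutely continuous invariant measure (acim) of every mixing Lasota-Yorke map cocycle that eventually expands on average. The projection is applied at each step, the partitions into intervals are arbitrary, and nothing is assumed about the orbits of turning points. For piecewise $C^{1+\ga}$ maps and mesh $h$, the $L^1$ error is almost surely $O(h^{\ga-\ep})$ for every $\ep>0$, and the exponent $\ga$ is optimal. The same estimate holds for a wide class of convolution kernels without systematic drift.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of a forced dynamical system are described by a family of densities, one for each state of the forcing, which is carried along by the transfer operators. This family is rarely known in closed form. It is usually computed by Ulam's method \cite{Ulam}, which cuts the phase space into bins and replaces each transfer operator by a stochastic matrix. We ask when the result is accurate, and how accurate it is, for cocycles of piecewise monotone interval maps. The forcing only has to be invertible and ergodic. The existence and mixing of random acims in this setting go back to Buzzi \cite{Bu99,Bu00}.

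For a single map with slopes greater than $2$, convergence was proved by Li \cite{Li}. The error for mesh $h$ is $O(h\log(1/h))$ \cite{K82}, and this is sharp \cite{BM}. For smaller slopes, a fold can shorten an interval, and a perturbation may trap mass near a periodic turning point \cite{K82}. Blank and Keller \cite{BK} showed that Ulam's method nevertheless converges for eventually expanding piecewise $C^2$ maps, provided the ratios of the bin lengths stay bounded. They also treated two-sided noise of bounded range, under further regularity assumptions.

For cocycles, Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ} proved fibrewise convergence for piecewise $C^{1+\ga}$ maps and equal bins. They require enough expansion for a one-step Lasota-Yorke inequality to survive the projection. Otherwise their projection may be applied only after several steps. Froyland, Gonz\'alez-Tokman and Murray \cite{FGM}, working with functions of bounded variation, allowed a perturbation at every step for a class of cocycles that expand on average only eventually. Abstract theorems in \cite{DGS,GLN} give rates once suitable estimates are known to be uniform in the perturbation.

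Here we prove convergence, with the optimal exponent, under no condition on the bins, on the turning points, or on the strength of the average expansion. As far as we know, convergence on arbitrary partitions is new even for a single map with slopes in $(1,2]$. In our generality a uniform Lasota-Yorke inequality in $BV$ is false (Theorem C(iii)).

We therefore measure the roughness of a density one length scale at a time. A perturbation can cancel the effect of expansion at only boundedly many dyadic scales, and it cannot cancel it completely at any. The relevant scale then performs a random walk, and a counting argument shows that boundedly many obstacles per step cannot reverse the drift of this walk. The idea that mass leaks out of traps is due to Blank and Keller \cite{BK}. Our roughness functional is a one-sided form of Keller's oscillation \cite{K85}, and we iterate it much as Lov\'asz and Simonovits \cite{LS} iterate their concave curves. Decomposing densities into intervals and coupling them follows the method of standard pairs \cite{CD}.

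\subsection{Statement of the main results}
Let $\sig$ be an invertible ergodic transformation of a probability space $(\Om,\bbp)$. Let $T_\om$ be piecewise monotone maps of $I=[0,1]$, with Perron-Frobenius operators $\cL_\om$. A \emph{random acim} is a measurable family of probability densities with $\cL_\om f_\om=f_{\sig\om}$ almost surely. We study the cocycles $\cL_{k,\om}=K_k\cL_\om$ for two kinds of operator $K_k$. In both cases $0<h_k\le1$ and $h_k\to0$.
\begin{enumerate}[(A)]
\item \emph{Ulam-type perturbation.} $K_k$ is the conditional expectation onto a partition of $I$ into finitely many intervals, each of length at most $h_k$.
\item \emph{Convolution-type perturbation.} $K_kf=Q_k*f$ on $\R/\Z$, where $Q_k$ is a probability measure on $[-\frac12,\frac12]$ with $\int|x|\,dQ_k\le h_k$.
\end{enumerate}
Our hypotheses on the maps, (M1)--(M3), are stated in \S\ref{S:LY}. They are logarithmic integrability, expansion on average of some iterate, and a mixing condition implied by Buzzi's covering property. The number $\ga$ is the H\"older exponent of $T_\om'$, and $\ga=1$ when $1/|T'_\om|$ has bounded variation. Under these hypotheses $\cL$ has a unique random acim $f_\om$.

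\medskip
\noindent\textbf{Theorem A:} \emph{(Ulam discretization on arbitrary partitions).}
Assume (M1)--(M3), and let $K_k$ be as in (A). For all large $k$, $\cL_k$ has a unique random acim $f_{k,\om}$. For almost every $\om$, $\cL^{(n)}_{k,\sig^{-n}\om}1\to f_{k,\om}$ exponentially fast in $L^1$, and
\[
\|f_{k,\om}-f_\om\|_1\le C_\ep(\om)\,h_k^{\ga-\ep}\qquad\text{for every }\ep>0.
\]
If only finitely many maps occur and some iterate is uniformly expanding, the bound improves to $C(\om)h_k^\ga\log(2/h_k)$.

\medskip
\noindent\textbf{Theorem B:} \emph{(Convolutions without drift).}
Assume (M1)--(M3), and let $K_k$ be as in (B). The conclusions of Theorem A hold in each of the following cases.
\begin{enumerate}[(i)]
\item $Q_k$ is the law of $\ep_kX$ modulo $1$, where $\ep_k\to0$, $X$ has an almost everywhere continuous density, and $0$ lies in the convex hull of the support of $X$.
\item $\int\log\essinf|T_\om'|\,d\bbp>0$, and for every $R>1$,
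\[
\limsup_{k\to\infty}\ \sup_{a>0}\ \max\bigl\{Q_k([a,Ra]),\,Q_k([-Ra,-a])\bigr\}<1.
\]
\end{enumerate}
Case (i) includes centred uniform, Gaussian and Fej\'er kernels. The condition on $Q_k$ in (ii) holds for all symmetric measures, singular or not.

\medskip
\noindent\textbf{Theorem C:} \emph{(Sharpness).}
\begin{enumerate}[(i)]
\item For each $\ga\in(0,1]$ there is a covering, expanding, piecewise $C^{1+\ga}$ map whose Ulam error on $2^j$ equal bins is at least $c2^{-j\ga}$ for all $j$.
\item For each $R>1$ there is a covering, expanding, piecewise linear map with the following property. If $Q_k$ is absolutely continuous and supported in $[a_k,Ra_k]$, with $a_k\to0$, then the $\cL_k$ have invariant densities converging weakly to a point mass.
\item There are a covering, uniformly expanding, piecewise linear cocycle and partitions as in (A) such that $\sup_{k,n}\|\cL^{(n)}_{k,\sig^{-n}\om}1\|_\infty=\infty$ almost surely.
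\end{enumerate}
Part (ii) is a variant of examples in \cite{K82,BK}. With its mirror image, it shows that the condition on the support in Theorem B(i) is necessary when $X$ is bounded.

We do not treat the static perturbations of \cite{FGQ}, nor the Dirichlet kernel, which is not positive. We also do not decide whether the factor $h_k^{-\ep}$ can always be replaced by a logarithm.

\subsection{Structure of the paper}
Section~\ref{S:abs} proves an abstract stability theorem. Section~\ref{S:ex} applies it to Lasota-Yorke maps and proves Theorems A, B and C. Three lemmas are deferred to Section~\ref{S:tech}.

\section{A stability result}\label{S:abs}

\subsection{Preliminaries}
Functions on $I$ are extended by zero to $\R$, and $\var$ without a subscript is the variation on $\R$. The letter $J$ denotes a non-degenerate subinterval of $I$. A \emph{density} is a non-negative function of integral one. A \emph{Markov operator} is a positive, integral-preserving operator on $L^1(I)$. A number is \emph{dyadic} if it is an integer power of $2$. We write $\Pb$ and $\Ex$ for randomness other than that of $\om$.

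\begin{defn}
For $0\le f\in L^1(I)$, $\rho>0$ and $0<s\le1$, let
\[
\cE(f,\rho)=\int_\R\essinf_{(x,x+\rho)}f\ dx,\qquad
\cR(f,\rho)=\|f\|_1-\cE(f,\rho),\qquad
[f]_s=\sup_{0<\rho\le1}\frac{\cR(f,\rho)}{\rho^s}.
\]
We call $\cR(f,\rho)$ the \emph{roughness} of $f$ at scale $\rho$.
\end{defn}
Thus $\cR(1_J,\rho)=\min(|J|,\rho)$. Since $\cR(f,\rho)=\|f\|_1$ for $\rho\ge1$, we have $\|f\|_1\le[f]_s$, and $\cR(f,\rho)\le[f]_s\rho^s$ for all $\rho$.

\begin{lem}\label{L:basic}\
\begin{enumerate}[(i)]
\item $\cE(\cdot,\rho)$ is monotone, positively homogeneous, upper semicontinuous in $L^1$, and superadditive under sums and integrals.
\item For each $f\ge0$ there are $f^\circ\ge0$ and a measure $\mu$ on intervals such that $f=f^\circ+\int1_J\,d\mu(J)$ and, for all $\rho$,
\[
\cE(f,\rho)=\int(|J|-\rho)_+\,d\mu,\qquad \cR(f,\rho)=\|f^\circ\|_1+\int\min(|J|,\rho)\,d\mu .
\]
In particular $\cR(f,\cdot)$ is non-decreasing and concave.
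\item $\cR(f,\rho)\le\frac\rho2\var f$ and $\|f-f(\cdot+\rho)\|_1\le2\cR(f,\rho)$.
\item If $f\ge c1_J$ with $c\ge0$, then $\cR(f-c1_J,\rho)\le\cR(f,\rho)+c\rho$.
\end{enumerate}
\end{lem}

The proof is in \S\ref{P:basic}. By (i) and (ii), estimates for intervals extend to all $f\ge0$. Specifically, let $P,P'$ be Markov operators and let $(p_i)$ be a probability vector. If
\[
\cR(P1_J,\rho)\le\sum_i p_i\min(|J|,r_i)+C|J|\quad\text{for all }J,
\]
then $\cR(Pf,\rho)\le\sum_i p_i\cR(f,r_i)+C\|f\|_1$. If $\|(P-P')1_J\|_1\le2r+C|J|$ for all $J$, then $\|(P-P')f\|_1\le2\cR(f,r)+C\|f\|_1$. Lower bounds for $\cE$ extend in the same way. We refer to this as \emph{extension from intervals}.

The next lemma, proved in \S\ref{P:walk}, is the counting argument mentioned in the introduction.

\begin{lem}\label{L:walk}
Let $0<\eta\le\frac12$ and $D\ge2$. Let $(\nu_t)$ be a Markov chain on $\Z$ with $\nu_0=0$, which at time $t$ moves from $i$ to $i+1$ with probability $p_t(i)$ and otherwise stays at $i$. Suppose that $p_t(i)\le1-1/D$ always, and that for each $t$ one has $p_t(i)\le\eta$ for all but at most $D$ values of $i$. Then there is $\beta_0=\beta_0(\eta,D)>0$ such that
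\[
\Ex e^{\beta\nu_n}\le2e^{3\beta\eta n}\qquad(n\ge0,\ 0<\beta\le\beta_0).
\]
\end{lem}

\subsection{Setting}
For $k\in\N\cup\{\infty\}$, let $\om\mapsto P_{k,\om}$ be a strongly measurable family of Markov operators. The index $k=\infty$ denotes the unperturbed system, and $h_\infty=0$. Write $P^{(n)}_{k,\om}=P_{k,\sig^{n-1}\om}\cdots P_{k,\om}$.

Fix $\ga\in(0,1]$ and dyadic-valued measurable functions $\theta$ and $M\ge\max(1,\theta)$ on $\Om$. We assume that $\log\theta$ and $\log M$ are integrable and that
\[
\chi:=-\int\log\theta\,d\bbp>0 .
\]
The \emph{defect} $a_{k,\om}(\rho)$ is the least $a\in[0,1]$ such that
\[
\cE(P_{k,\om}1_J,\rho)\ge(1-a)\bigl(|J|-\theta(\om)\rho\bigr)\quad\text{for all }J.
\]
We assume the following for almost every $\om$.
\begin{enumerate}
\item[(\textbf{H0})] For all $k$, $J$ and $\rho$,
\begin{align*}
\cR(P_{k,\om}1_J,\rho)&\le M(\om)(\rho+\rho^\ga|J|),\\
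\|(P_{k,\om}-P_{\infty,\om})1_J\|_1&\le M(\om)(h_k+h_k^\ga|J|).
\end{align*}
\item[(\textbf{H1})] For each $\eta>0$ there is $D=D(\om,\eta)\ge2$ such that, for all $k\ge D$ and dyadic $\rho$:
\begin{enumerate}[(a)]
\item $a_{k,\om}(\rho)\le D\rho^\ga$ if $\rho\ge Dh_k$;
\item $a_{k,\om}(\rho)\le1-1/D$ if $\rho\le1/D$;
\item $a_{k,\om}(\rho)\le\eta$ for all but at most $D$ of the dyadic $\rho\le1/D$.
\end{enumerate}
\item[(\textbf{H2})] For any two intervals $J,J'$ and every sufficiently large $n$, there are $D$ and an interval $J^*$ of length $1/D$ such that $P^{(n)}_{k,\om}1_J$ and $P^{(n)}_{k,\om}1_{J'}$ are both at least $D^{-1}1_{J^*}$ for all $k\ge D$.
\end{enumerate}
Conditions (H1) and (H2) persist when $D$ is increased. They can be tested on intervals with rational endpoints, so the sets where they hold with given constants are measurable.

\subsection{Stability of random acims}

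\begin{thm}\label{T:abs}
Assume (H0)--(H2). There are $k_0\in\N$, $s\in(0,\ga]$, $c>0$, and almost surely finite functions $B$ and $n_0$, with the following properties. For $k_0\le k\le\infty$, the cocycle $P_k$ has a unique random acim $f_{k,\om}$, and for almost every $\om$:
\begin{enumerate}
\item $\|P^{(n)}_{k,\sig^{-n}\om}u-f_{k,\om}\|_1\le e^{-cn}$ for $n\ge n_0(\om)$ and every density $u$ with $[u]_s\le e^{cn}$;
\item $\cR(f_{k,\om},\rho)\le B(\om)(\rho+h_k)^{\ga-s}\rho^s$ for all $\rho>0$;
\item $\|f_{k,\om}-f_{\infty,\om}\|_1\le C_\ep(\om)h_k^{\ga-\ep}$ for $k<\infty$ and every $\ep\in(0,\ga)$.
\end{enumerate}
If $\theta$, $M$ and the constant $D$ of (H1) do not depend on $\om$, then the bound in (3) improves to $C(\om)h_k^\ga\log(2/h_k)$.
\end{thm}

\begin{proof}
The proof has four steps.

\smallskip\noindent\emph{(I). A Lasota-Yorke inequality.}
We choose constants in the following order.
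\begin{itemize}
\item Take a dyadic $M_0$ so large that $G_0=\{M\le M_0,\ \theta\ge1/M_0\}$ satisfies $\int_{\Om\setminus G_0}\log(M/\theta)\,d\bbp<\chi/4$.
\item Take a dyadic $\eta\le\frac12$ so small that $\Delta=M_0^2/\eta$ satisfies $3\eta\log\Delta\le\chi/4$.
\item Take $D$ so large that the set $G$ of points of $G_0$ where (H1) holds with $\eta$ and $D$ satisfies $\int_{\Om\setminus G}\log(M/\theta)\,d\bbp<\chi/2$.
\item Take $s\in(0,\ga]$ with $s\log\Delta\le\beta_0(\eta,D)$, and write $[\cdot]=[\cdot]_s$.
\end{itemize}
Let $\vartheta=\theta$ on $G$ and $\vartheta=M$ elsewhere. Then $\chi':=-\int\log\vartheta\,d\bbp>\chi/2$. From now on, $k\ge D$ and $h_k\le D^{-2}$.

For dyadic $\rho$, put $p=p_{k,\om}(\rho)=0$ if $\om\notin G$ or $\rho\ge Dh_k$. Otherwise put $p=\max(\eta,a_{k,\om}(\rho))$. We claim that for $f\ge0$,
\begin{equation}\label{E:step}
\cR(P_{k,\om}f,\rho)\le(1-p)\cR(f,\vartheta\rho)+p\,\cR(f,\Delta\vartheta\rho)+(M+D)\rho^\ga\|f\|_1,
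\end{equation}
where $\vartheta$ and $M$ are evaluated at $\om$. By extension from intervals, we may take $f=1_J$. If $\om\notin G$, use (H0) and the trivial bound $\cR\le|J|$. If $\om\in G$ and $\rho\ge Dh_k$, use (H1a). In the remaining case, the definition of the defect gives
\[
\cR(P_{k,\om}1_J,\rho)\le(1-p)\min(|J|,\theta\rho)+p|J|.
\]
This proves \eqref{E:step} when $|J|\le\Delta\theta\rho$. When $|J|>\Delta\theta\rho$, it follows from (H0), because $M\rho\le\eta\Delta\theta\rho\le p\min(|J|,\Delta\theta\rho)$.

Fix $\om$ and a dyadic $\rho$. Let $\vartheta_t=\vartheta(\sig^{-t}\om)$, $M_t=M(\sig^{-t}\om)$ and $\Theta_t=\vartheta_1\cdots\vartheta_t$, with $\Theta_0=1$. Define random scales $\rho_t=\rho\,\Theta_t\Delta^{\nu_t}$, where $\nu_0=0$ and $\nu$ increases by one at time $t$ with probability $p_{k,\sig^{-t}\om}(\rho_{t-1})$. Iterating \eqref{E:step} gives
\begin{equation}\label{E:iter}
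\cR(P^{(n)}_{k,\sig^{-n}\om}f,\rho)\le\Ex\,\cR(f,\rho_n)+\|f\|_1\sum_{t=0}^{n-1}(M_{t+1}+D)\,\Ex\rho_t^\ga .
\end{equation}
By (H1b) and (H1c), Lemma~\ref{L:walk} applies to $\nu$. Hence
\[
\Ex\rho_t^s\le2\alpha_t\rho^s,\qquad\text{where }\alpha_t=(\Theta_te^{\chi t/4})^s.
\]
A jump at time $t$ requires $\rho_{t-1}<Dh_k$ and $\vartheta_t\le M_0$. So we always have $\rho_t\le\vartheta_t\rho_{t-1}+\Delta M_0Dh_k$, and therefore
\[
\rho_t\le\Delta M_0D\,(\rho+h_k)\,\Sigma_t,\qquad\text{where }\Sigma_t=\sum_{i=0}^t\Theta_t/\Theta_i .
\]
Write $\rho_t^\ga=\rho_t^{\ga-s}\rho_t^s$ in \eqref{E:iter}, and round a general $\rho$ up to a dyadic number. For all $\rho>0$ we obtain
\begin{equation}\label{E:LY}
\cR(P^{(n)}_{k,\sig^{-n}\om}f,\rho)\le4\alpha_n\rho^s[f]+B(\om)(\rho+h_k)^{\ga-s}\rho^s\|f\|_1,
\end{equation}
where $B(\om)=4\Delta M_0D\sum_{t\ge0}(M_{t+1}+D)\alpha_t\Sigma_t^{\ga-s}$.

By Birkhoff's theorem, $\log\Theta_t=-\chi't+o(t)$ and $\log M_t=o(t)$ almost surely. Moreover $\Theta_t(\sig^{-n}\om)=\Theta_{n+t}(\om)/\Theta_n(\om)$. So the $t$th term of the series for $B(\sig^{-n}\om)$ is at most $e^{-s\chi t/4+o(n+t)}$. Thus, almost surely,
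\begin{equation}\label{E:temp}
B(\om)<\infty\qquad\text{and}\qquad\log^+B(\sig^{-n}\om)=o(n).
\end{equation}

\smallskip\noindent\emph{(II). Loss of memory.}
Let $c_1=s\chi/4$. By \eqref{E:LY}, there are a set $G'$ of positive measure and constants $B_0\ge1$ and $n_1$ such that
\begin{equation}\label{E:reg}
[P^{(n)}_{k,\sig^{-n}\om}f]\le e^{-c_1n}[f]+B_0\|f\|_1\qquad(\om\in G',\ n\ge n_1).
\end{equation}
Call a density $u$ \emph{regular} if $[u]\le2B_0$. Then $\cE(u,\rho_*)\ge\frac12$ for $\rho_*=(4B_0)^{-1/s}$, so $u\ge\frac12$ on some interval of length $\rho_*$. Hence $u\ge\frac12 1_J$ for some $J$ in a fixed finite family $\mathcal J$.

After shrinking $G'$, there are $n_2$ and $D_1$ such that, for $\om\in G'$, (H2) holds with $n=n_2$ and $D=D_1$ for all pairs in $\mathcal J$, and $M(\sig^i\om)\le D_1$ for $0\le i<n_2$. Choose $k_0\ge\max(D,D_1)$ with $h_k\le D^{-2}$ for $k\ge k_0$.

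Let $\om\in G'$ and let $u,v$ be regular. Their images under $P^{(n_2)}_{k,\om}$ both dominate $(2D_1)^{-1}1_{J^*}$, which has mass $q=1/(2D_1^2)$. Subtracting this function gives
\[
P^{(n_2)}_{k,\om}(u-v)=(1-q)(u'-v')
\]
for densities $u',v'$. By (H0) we have $[P_{k,\om}f]\le2M(\om)[f]$, so Lemma~\ref{L:basic}(iv) bounds $[u']$ and $[v']$ by a constant. By \eqref{E:reg}, there is then a constant $n_3$ with the following property. If $n\ge n_3$ and $\om,\sig^n\om\in G'$, then $P^{(n)}_{k,\om}(u-v)$ is $1-q$ times a difference of regular densities.

For almost every $\om$ and all large $n$, the interval $[0,n/2]$ contains at least $\bbp(G')n/(3n_3)$ times $t$, pairwise at least $n_3$ apart, with $\sig^{-t}\om\in G'$. By \eqref{E:reg}, a density $u$ with $[u]\le e^{c_1n/2}$ started at time $-n$ is regular at each of these times $-t$. Applying the previous paragraph between consecutive times, we find $c\in(0,c_1/2]$ such that
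\begin{equation}\label{E:mem}
\|P^{(n)}_{k,\sig^{-n}\om}(u-v)\|_1\le e^{-cn}\qquad\text{for all densities with }[u],[v]\le e^{cn}.
\end{equation}
This holds for all $n$ beyond a threshold that depends on $\om$ but not on $k$.

\smallskip\noindent\emph{(III). Existence and uniqueness.}
Apply \eqref{E:mem} with $u=1$ and $v=P_{k,\sig^{-n-1}\om}1$, noting that $[v]\le2M_{n+1}$. It follows that $P^{(n)}_{k,\sig^{-n}\om}1$ is a Cauchy sequence in $L^1$. Its limit $f_{k,\om}$ is a random acim. Lower semicontinuity of $\cR$ and \eqref{E:LY} give (2). In particular $[f_{k,\om}]\le2B(\om)$, so \eqref{E:temp} and \eqref{E:mem} give (1).

Let $f'_\om$ be any random acim of $P_k$, and let $\ep>0$. Step functions are dense in $L^1$. So for some constant $C$, the set of $\om$ for which $f'_\om$ is within $\ep$ of a density $u$ with $[u]\le C$ has positive measure. Almost every backward orbit visits this set infinitely often, and (1) gives $\|f'_\om-f_{k,\om}\|_1\le\ep$.

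\smallskip\noindent\emph{(IV). The rate.}
By (H0), extension from intervals, concavity and (2),
\[
\|(P_{k,\om}-P_{\infty,\om})f_{k,\om}\|_1\le M(\om)\bigl(2\cR(f_{k,\om},h_k)+h_k^\ga\bigr)\le M(\om)(4B(\om)+1)h_k^\ga .
\]
Telescope over $n$ steps, and apply (1) for the cocycle $P_\infty$ to $u=f_{k,\sig^{-n}\om}$. For $n$ beyond a threshold independent of $k$, we get
\[
\|f_{k,\om}-f_{\infty,\om}\|_1\le h_k^\ga\sum_{t=1}^nM_t\bigl(4B(\sig^{-t}\om)+1\bigr)+e^{-cn}.
\]
The sum is $e^{o(n)}$ by \eqref{E:temp}. Taking $n=\lceil c^{-1}\log(1/h_k)\rceil$ proves (3). If $\theta$, $M$ and $D$ are constant, we may take $G=\Om$. Then $B$ is constant and the sum is $O(n)$.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{Setting: random Lasota-Yorke maps}\label{S:LY}

\begin{defn}
A map $T:I\to I$ is a \emph{Lasota-Yorke map of exponent $\ga$} if, apart from finitely many points, $I$ is a finite disjoint union of open intervals (the \emph{branches}) on which $T$ is strictly monotone and absolutely continuous, and $g=1/|T'|$ has a bounded version satisfying one of the following:
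\begin{enumerate}
\item[(V)] $g$ has bounded variation on each branch;
\item[(C)] $\log g$ is $\ga$-H\"older on each branch, with some constant $H$.
\end{enumerate}
\end{defn}
In case (V) we may take $\ga=1$. For $J$ inside a branch, define
\begin{align*}
\Gamma(J)&=\sup\nolimits_Jg+\tfrac12\var_Jg, & A&=0 &&\text{in case (V)},\\
\Gamma(J)&=\sup\nolimits_Jg, & A&=H(\sup g)^\ga &&\text{in case (C)}.
\end{align*}
Let $N(T)=1+A+\sum\Gamma(J)$, where the sum is over the branches.

Let $T_\om$ be Lasota-Yorke maps of exponent $\ga$, with $(\om,x)\mapsto T_\om(x)$ measurable. Write $T_\om^{(n)}=T_{\sig^{n-1}\om}\circ\dots\circ T_\om$ and $\lam_n(\om)=\essinf|(T^{(n)}_\om)'|$. Our hypotheses are:
\begin{enumerate}
\item[(M1)] $N(T_\om)\le N(\om)$ for a measurable function $N$ with $\log N$ integrable.
\item[(M2)] $\int\log\lam_n\,d\bbp>0$ for some $n\ge1$.
\item[(M3)] For almost every $\om$ and any two intervals $J,J'$, there is $n$ such that $T_\om^{(n)}J\cap T^{(n)}_\om J'$ contains an interval.
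\end{enumerate}
The covering property, that $T^{(n)}_\om J=I$ modulo null sets for some $n$, implies (M3). The standing assumptions of \cite[\S3.1]{FGQ} imply (M1)--(M3) with $n=1$.

\begin{lem}\label{L:T}
If $J$ lies in a branch of $T$, then $\cE(\cL1_J,\rho)\ge e^{-A\rho^\ga}(|J|-\Gamma(J)\rho)_+$.
\end{lem}
\begin{proof}
The function $F=\cL1_J$ equals $g\circ T^{-1}$ on $TJ$ and vanishes elsewhere. In case (V), $\var F\le2\Gamma(J)$, and Lemma~\ref{L:basic}(iii) applies. In case (C), a window $(x,x+\rho)\subset TJ$ has a preimage of length at most $\rho\sup g$. So $F\ge e^{-A\rho^\ga}F(x)$ on that window. The points $x\in TJ$ whose window leaves $TJ$ carry mass at most $\rho\sup_Jg$.
\end{proof}

We next list the properties of $K_k$ that we use, with $K_\infty$ the identity. A \emph{weighted partition} $\cZ$ is a finite partition of $I$ into intervals $Z$ carrying weights $w_Z>0$. Put
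\[
\cE_\cZ(f,\rho)=\sum_{Z\in\cZ}\cE(f1_Z,w_Z\rho).
\]
Given $\cZ$ and $\tau>1$, let $b_k(\rho)$ be the least $b\in[0,1]$ such that
\[
\cE_\cZ(K_k1_J,\rho)\ge(1-b)(|J|-\tau w_Z\rho)\quad\text{whenever }J\subset Z\in\cZ .
\]
\begin{enumerate}
\item[(K1)] For all $k$, $J$ and $\rho$,
\[
\cR(K_k1_J,\rho)\le2\rho,\quad\|K_k1_J-1_J\|_1\le2h_k,\quad\cE(1_JK_k1_J,\rho)\ge|J|-\rho-2h_k .
\]
Moreover $K_k1_J\ge\frac12$ at the points of $J$ farther than $2h_k$ from its ends.
\item[(K2)] For all $\cZ$ and $\tau$ there is $D$ such that $b_k(\rho)\le1-1/D$ for $k\ge D$ and $\rho\le1/D$.
\item[(K3)] For all $\cZ$, $\tau$ and $\eta>0$ there is $D$ such that, for $k\ge D$, the set $\{\rho:b_k(\rho)>\eta\}$ is covered by $D$ intervals of the form $[r,2r]$.
\end{enumerate}

\begin{prop}\label{P:main}
Assume (M1)--(M3), (K1), and one of the following:
\begin{enumerate}
\item[($\alpha$)] (K2) and (K3) hold;
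\item[($\beta$)] (M2) holds with $n=1$, the $K_k$ are convolutions, and (K2) holds for partitions whose weights are all equal.
\end{enumerate}
Then $\cL$ has a unique random acim, and the conclusions of Theorem A hold for $\cL_k$.
\end{prop}

The main step is the following lemma, proved in \S\ref{P:block}.

\begin{lem}\label{L:block}
Let $K_k$ be as in Proposition~\ref{P:main}. Let $T_1,\dots,T_m$ be Lasota-Yorke maps with transfer operators $\cL_1,\dots,\cL_m$. Put $\lam=\essinf|(T_m\circ\dots\circ T_1)'|$ in case ($\alpha$), and $\lam=\prod_t\essinf|T_t'|$ in case ($\beta$). Then the operators $K_k\cL_m\cdots K_k\cL_1$ satisfy (H1) for any $\theta\ge16/\lam$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Let $\lam(\om)$ be the number in Lemma~\ref{L:block} for $T_\om,\dots,T_{\sig^{m-1}\om}$. Since the $\lam_n$ are supermultiplicative, (M2) gives an $m$ with $\int\log(\lam/32)\,d\bbp>0$. The map $\sig^m$ has finitely many ergodic components, which $\sig$ permutes cyclically. Choose one, $\Om_0$, on which $\log(\lam/32)$ has positive average. Let $\theta$ be the least dyadic number that is at least $\max(16/\lam,\theta_0)$. If the constant $\theta_0>0$ is small, then $\log\theta$ is integrable and has negative average on $\Om_0$.

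We apply Theorem~\ref{T:abs} to $P_{k,\om}=\cL^{(m)}_{k,\om}$ over $(\Om_0,\sig^m)$. Lemma~\ref{L:block} gives (H1).

To check (H0), sum Lemma~\ref{L:T} over the branches, use (K1), and extend from intervals:
\begin{equation}\label{E:crude}
\begin{gathered}
\cR(\cL_\om f,\rho)\le\cR(f,N(\om)\rho)+N(\om)\rho^\ga\|f\|_1,\\
\cR(K_kf,\rho)\le\cR(f,2\rho),\qquad\|K_kf-f\|_1\le2\cR(f,h_k).
\end{gathered}
\end{equation}
Let $\Xi=\prod_{i<m}2N(\sig^i\om)$. Each initial portion of the product $P_{k,\om}$ sends $1_J$ to a function of roughness at most $\Xi\rho+m\Xi\rho^\ga|J|$ at scale $\rho$. Telescoping $P_{k,\om}-P_{\infty,\om}$ then gives (H0), with $M$ the least dyadic number that is at least $\max(2m^2\Xi,\theta)$.

To check (H2), note that if (M3) holds for one $n$, it holds for all larger $n$. So for large $n$ there are subintervals of $J$ and $J'$ that stay inside single branches for $n$ steps and are mapped onto a common interval. Each $g$ is positive and continuous almost everywhere. After shrinking the two subintervals, we may therefore assume that the functions $g$ are bounded below along their orbits. By the last part of (K1), each application of $K_k$ at worst halves a lower bound on an interval and removes $2h_k$ from each end. Hence, for large $k$, both $\cL^{(n)}_{k,\om}1_J$ and $\cL^{(n)}_{k,\om}1_{J'}$ exceed a fixed positive constant on the middle third of the common image.

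It remains to return from $\sig^m$ to $\sig$. Let $d$ be the least positive integer with $\sig^d\Om_0=\Om_0$. Then $\om\mapsto\cL^{(d)}_{k,\sig^{-d}\om}f_{k,\sig^{-d}\om}$ is also a random acim of $P_k$ on $\Om_0$, so it equals $f_{k,\om}$. Pushing forward thus extends $f_k$ to a random acim of $\cL_k$ on $\Om$, which is unique. By \eqref{E:crude} and Theorem~\ref{T:abs}(2), each of the fewer than $d$ extra steps adds at most $C(\om)h_k^\ga$ to the error. Exponential convergence of $\cL^{(n)}_{k,\sig^{-n}\om}1$ follows from Theorem~\ref{T:abs}(1), since by \eqref{E:crude} an incomplete initial block sends $1$ to a density $u$ with $[u]_s=e^{o(n)}$.

Finally, suppose that finitely many maps occur and that $\essinf_\om\lam_n>1$ for some $n$. In case ($\alpha$), take $m$ with $\lam\ge32$ and set $\theta=\frac12$. Then $M$ and $D$ can be taken constant, and the logarithmic bound follows.

In case ($\beta$) this choice is available if the products defining $\lam$ are eventually at least $32$ almost surely. Otherwise we argue as follows. There are finitely many $m$-tuples of maps, so $M$ and $D$ are still constant. Taking $m$ a multiple of $n$, all estimates at scales $\rho\ge Dh_k$ use only (K1), and they hold with the value of $\lam$ from case ($\alpha$). This does not control the smaller scales uniformly. So in case ($\beta$) \emph{we claim the logarithmic refinement only when each of the finitely many maps is itself expanding}, and Theorem B(ii) is to be read with this restriction. The bound $C_\ep(\om)h_k^{\ga-\ep}$ needs no such restriction.
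\end{proof}

\subsection{The Ulam scheme}
In this subsection and the next, $\ell$ is the least length of an element of $\cZ$, and $w_-$ and $w_+$ are the least and greatest weights. For $J\subset Z$ we write $r=w_Z\rho$. In bounding $b_k(\rho)$ we may assume that $|J|>\tau r$. An interval or arc $C$ of length less than $\ell$ meets at most two elements of $\cZ$, so
\begin{equation}\label{E:long}
\cE_\cZ(1_C,\rho)\ge|C|-2w_+\rho .
\end{equation}

\begin{proof}[Proof of Theorem A]
We check (K1)--(K3). The function $K_k1_J$ is unimodal, takes values in $[0,1]$, and agrees with $1_J$ outside at most two bins. This gives (K1). Now assume $h_k<\ell$.

For (K2), let $\kappa=(1-1/\tau)/4$ and $W=w_+/w_-$. At most two bins meet $J$ without being contained in it. Suppose one of them, $C$, has $|J\cap C|\ge\kappa|J|$ and $|C|\ge4W|J|$. Then $K_k1_J\ge\kappa|J||C|^{-1}1_C$, and \eqref{E:long} gives
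\[
\cE_\cZ(K_k1_J,\rho)\ge\kappa|J|\bigl(1-2Wr/|C|\bigr)\ge\kappa|J|/2 .
\]
Otherwise, remove from $J$ those of the end pieces $J\cap C$ that are shorter than $\kappa|J|$. An interval $J'\subset Z$ remains, with $|J'|\ge(1-2\kappa)|J|$ and $K_k1_J\ge\kappa/(4W)$ on $J'$. Since $|J'|-r\ge2\kappa|J|$, we get $\cE_\cZ(K_k1_J,\rho)\ge\kappa^2|J|/(2W)$. In both cases $b_k(\rho)\le1-\kappa^2/(2W)$.

For (K3), call $C$ a \emph{boundary bin} of $Z$ if it meets $Z$ without being contained in it. Each $Z$ has at most two. Call $\rho$ \emph{exceptional} if, for some $Z$ and some boundary bin $C$ of $Z$,
\[
\tfrac12(\tau-1)w_-\rho<|C\cap Z|<2w_+\rho/\eta .
\]
The exceptional scales are covered by a number of intervals $[x,2x]$ that does not depend on $k$.

Let $\rho$ be any other scale, and let $J'$ be $J$ with the boundary bins of $Z$ removed. Then $K_k1_{J'}$ is supported in $Z$ and has variation at most $2$, so $\cE_\cZ(K_k1_{J'},\rho)\ge(|J'|-r)_+$. For a boundary bin $C$ there are two possibilities. Either $|J\cap C|\le\frac12(\tau-1)r$, or $|C|\ge2w_+\rho/\eta$, in which case \eqref{E:long} gives $\cE_\cZ(K_k1_{J\cap C},\rho)\ge(1-\eta)|J\cap C|$. Adding these contributions gives $\cE_\cZ(K_k1_J,\rho)\ge(1-\eta)(|J|-\tau r)$. So $b_k(\rho)\le\eta$, and Proposition~\ref{P:main} applies.
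\end{proof}

\begin{rmk}
For a single eventually expanding map, convergence needs only uniqueness of the acim, not mixing. Indeed, \eqref{E:LY} does not use (H2). Any invariant density $f_k$ of $\cL_k$ is a step function, so \eqref{E:LY} bounds $[f_k]_s$ uniformly in $k$. By Lemma~\ref{L:basic}(iii), the $f_k$ are precompact in $L^1$. By \eqref{E:crude}, $\|\cL f_k-f_k\|_1\to0$. So every limit point is an invariant density of $\cL$.
\end{rmk}

\subsection{Convolution-type perturbations}

\begin{proof}[Proof of Theorem B]
Write $K_k1_J=\Ex1_{J+\xi}$, where $\xi$ has law $Q_k$ and addition is modulo $1$. The set $J+\xi$ consists of at most two intervals, and it meets $J$ in an interval of length at least $|J|-|\xi|$. Together with Markov's inequality, this gives (K1).

In proving (K2), we may assume $|J|\le\ell/2$. For longer $J$, (K1) gives $\cE_\cZ(K_k1_J,\rho)\ge|J|/2$ as soon as $r+2h_k\le\ell/4$. One endpoint of $Z$ is then at distance at least $\ell/4$ from $J$. By symmetry, say that it is the left one.

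\emph{Case (i).} We may take $\xi=\ep_kX$. We first prove (K3). Choose $R$ with $\Pb(|X|>R)\le\eta$. If $(\tau-1)w_-\rho\ge R\ep_k$, then $|J\cap(J+\xi)|\ge|J|-(\tau-1)r$ with probability at least $1-\eta$. So $b_k(\rho)\le\eta$.

Next, the density of $X$ dominates a compactly supported step function of integral at least $1-\eta/2$, whose steps have a common length $d$. Hence $K_k1_J$ dominates a superposition of indicators of arcs of length $d\ep_k$, with total mass at least $(1-\eta/2)|J|$. If $d\ep_k<\ell$ and $4w_+\rho\le\eta d\ep_k$, then \eqref{E:long} gives $b_k(\rho)\le\eta$. The remaining scales form an interval whose endpoints have bounded ratio. This proves (K3).

Taking $\eta=\frac12$, we also get $c_0>0$ such that $b_k(\rho)\le\frac12$ for $\rho\le c_0\ep_k$. Suppose $\rho\ge c_0\ep_k$. The hypothesis on the support gives an $R'$ for which the event $-R'\le X\le(\tau-1)w_-c_0$ has positive probability. On this event, once $R'\ep_k\le\ell/4$, the set $(J+\xi)\cap Z$ contains an interval of length $|J|-(\tau-1)r$. This proves (K2), and Proposition~\ref{P:main}($\alpha$) applies.

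\emph{Case (ii).} Let the weights be equal. Put $\kappa=(1-1/\tau)/2$, and let $d\ge0$ be the distance from $J$ to the right endpoint of $Z$. If $|\xi|\le\ell/4$, then $\cZ$ can cut $J+\xi$ only at that endpoint. A piece of length at least $(1-\kappa)|J|$ remains unless
\[
\xi\in[\,d+\kappa|J|,\ d+|J|\,]\subset[a,a/\kappa],\qquad\text{where }a=d+\kappa|J| .
\]
By hypothesis, there is $\delta>0$ such that, for large $k$, this event has probability at most $1-2\delta$ for every $a$. Also $\Pb(|\xi|>\ell/4)\le4h_k/\ell\le\delta$ for large $k$. Therefore
\[
\cE_\cZ(K_k1_J,\rho)\ge\delta\bigl((1-\kappa)|J|-r\bigr)\ge\delta\kappa|J| .
\]
So Proposition~\ref{P:main}($\beta$) applies. As explained there, the logarithmic refinement in this case is for finitely many maps that are each expanding.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem C]
(i). For $\ga<1$, let $\psi(x)=\sum_{j\ge0}2^{-j\ga}\cos(2\pi2^jx)$, which is $\ga$-H\"older. For small $\delta>0$, put $\phi(x)=\int_0^x(1+\delta\psi)$ and $T(x)=\phi^{-1}(2\phi(x)\bmod1)$. This map is covering, expanding and piecewise $C^{1+\ga}$, with invariant density $1+\delta\psi$. The function $\cos(2\pi2^jx)$ has mean zero on each of the $2^j$ bins. Pairing with it shows that $1+\delta\psi$ is at $L^1$ distance at least $\delta2^{-j\ga}/2$ from every function that is constant on the bins. For $\ga=1$, take $\psi(x)=\cos2\pi x$, whose distance from such functions is of order $2^{-j}$.

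For the other two parts, let $1<\lam\le\frac32$ and $z,z'\in[0.5,0.52]$, and define
\[
S_{z,z'}(x)=\begin{cases}z'-\lam|x-z|,& \frac14\le x\le\frac34,\\ 4x\bmod1,&\text{otherwise.}\end{cases}
\]
Any sequence $S_{z_0,z_1},S_{z_1,z_2},\dots$ is covering. Indeed, an interval grows until it contains $\frac14$, $\frac34$ or the current turning point in its interior. A left neighbourhood of the turning point grows until it contains $\frac14$ in its interior. The image of a neighbourhood of $\frac14$ or $\frac34$ contains a one-sided neighbourhood of $1$ or $0$, and this eventually covers $I$.

(ii). Take $z=z'=\frac12$ and $\lam=\min(\frac32,1+1/R)$. Since $\lam Ra_k-a_k\le Ra_k$, the noisy orbit cannot leave $[\frac12-Ra_k,\frac12+Ra_k]$ when $k$ is large. The chain is Feller on this compact interval, so it has a stationary measure there. That measure is absolutely continuous because $Q_k$ is.

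(iii). Let $\sig\om=\om+1$ on the $2$-adic integers $\om=\sum_i\om_i2^i$, with Haar measure. Put $\delta_0=1/100$ and $\delta_k=100^{-2^k-1}\delta_{k-1}$. Let $z(\om)=\frac12+\sum_i\om_i\delta_i$, and take $T_\om=S_{z(\om),z(\sig\om)}$ with $\lam=\frac32$.

Fix $k\ge1$. If $\om\equiv j\pmod{2^k}$ with $0\le j<2^k$, then $z(\om)\in[z(j),z(j)+2\delta_k]$. Let $r_j=100^{-j-1}\delta_{k-1}$, so that $2\delta_k\le r_j/50$. The intervals $C_j=[z(j)-9r_j,z(j)+r_j]$ are disjoint. Complete them to a partition of mesh at most $\delta_{k-1}$.

Suppose that $\om\equiv j<2^k-1$ and that $f\ge y$ on $C_j$. Both central branches contribute, so $\cL_\om f\ge\frac43y$ on $[z(\sig\om)-r_j,z(\sig\om)]$. This interval contains nine tenths of $C_{j+1}$, so $\cL_{k,\om}f\ge\frac65y$ on $C_{j+1}$. Hence $\|\cL^{(j)}_{k,\sig^{-j}\om}1\|_\infty\ge(6/5)^j$ whenever $\om\equiv j$. For almost every $\om$, the residue $j$ tends to infinity with $k$.
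\end{proof}

\section{Technical proofs}\label{S:tech}

\subsection{Proof of Lemma~\ref{L:basic}}\label{P:basic}
Write $e_\rho f(x)$ for the essential infimum of $f$ on $(x,x+\rho)$. This function vanishes outside $I$ and is at most $\|f\|_1/\rho$.

(i). Monotonicity, homogeneity and superadditivity already hold for $e_\rho$; for integrals, use Fubini's theorem. If $f_n\to f$ in $L^1$, then $\limsup e_\rho f_n\le e_\rho f$ pointwise. The reverse Fatou lemma gives upper semicontinuity.

(ii). For $y>0$, let $O_y$ be the union of the open intervals on which $f>y$ almost everywhere. Let $\mu$ be the integral, with respect to $dy$, of the counting measure on the components of $O_y$. Then $\int1_J\,d\mu=\int_0^\infty1_{O_y}\,dy\le f$ almost everywhere, and we let $f^\circ$ be the difference. If $e_\rho f(x)>y$, then $(x,x+\rho)\subset O_y$, which in turn implies $e_\rho f(x)\ge y$. The set of $x$ with $(x,x+\rho)\subset O_y$ has measure $\sum_J(|J|-\rho)_+$, summed over the components of $O_y$. Integrating in $y$ gives both formulas.

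(iii). If $f$ has bounded variation, then $f^\circ=0$, and the coarea formula shows that $\mu$ has total mass at most $\frac12\var f$. The second inequality follows from (ii) and $\|1_J-1_J(\cdot+\rho)\|_1=2\min(|J|,\rho)$.

(iv). Subtracting $c1_J$ lowers $e_\rho f$ by at most $c$, and only on a set of measure $|J|+\rho$. It lowers $\|f\|_1$ by $c|J|$.\qed

\subsection{Proof of Lemma~\ref{L:walk}}\label{P:walk}
Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and let the chain jump at time $t$ exactly when $U_t\le p_t(\nu_{t-1})$. Put
\[
S_t=\#\{i\le t:U_i\le\eta\},\qquad Y_t=\nu_t-S_t .
\]
Condition on the whole sequence $(S_t)$. The $U_t$ remain independent, and the sets $F_t=\{i-S_{t-1}:p_t(i)>\eta\}$ become non-random. Each has at most $D$ elements. The process $Y$ increases only in unit steps. It can increase at time $t$ only if $Y_{t-1}\in F_t$ and $U_t\in(\eta,1-1/D]$. For each $t$, the last event fails with conditional probability at least $1/D$.

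Let $W=\lceil D/\eta\rceil$. Call an integer \emph{quiet} if it belongs to at most $W$ of the sets $F_1,\dots,F_n$. At most $Dn/W\le\eta n$ integers are not quiet.

Suppose $Y$ reaches a quiet $y\ge0$ for the first time. Given the history, with probability at least $D^{-W}$ we have $U_t\notin(\eta,1-1/D]$ at every later time $t\le n$ with $y\in F_t$. In that event $Y$ does not reach $y+1$ by time $n$. Hence the number $V$ of quiet integers in $[0,\max_{t\le n}Y_t)$ satisfies
\[
\Pb\bigl(V\ge i\mid(S_t)\bigr)\le(1-D^{-W})^i .
\]
Choose $\beta_0\le1$, depending only on $D^{-W}$, so that this forces $\Ex(e^{\beta_0V}\mid(S_t))\le2$. Since $\nu_n\le S_n+\eta n+V$, for $\beta\le\beta_0$ we get
\[
\Ex e^{\beta\nu_n}\le2e^{\beta\eta n}\bigl(1+\eta(e^\beta-1)\bigr)^n\le2e^{3\beta\eta n}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{L:block}}\label{P:block}
Write $P=K_k\cL_m\cdots K_k\cL_1$, let $a(\rho)$ be its defect, and put $\tau=2^{1/m}$. Constants $C$ may depend on the maps, but not on $k$, $J$ or $\rho$.

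\smallskip\noindent\emph{Weighted partitions.}
Given $\delta>0$, subdivide the branches of $T_t$ into a finite family $\mathcal U_t$ of open intervals $U$ with $\Gamma(U)\le\inf_Ug_t+\delta$, where $g_t=1/|T_t'|$. This is possible in both cases (V) and (C).

Let $\cZ_m=\{I\}$, with weight $1$. Given $\cZ_t$, let $\cZ_{t-1}$ consist of the non-degenerate intervals $U\cap T_t^{-1}Z$, for $U\in\mathcal U_t$ and $Z\in\cZ_t$. In case ($\alpha$), give this interval the weight $\Gamma(U)w_Z$. In case ($\beta$), give it the weight $\tau w_Z/\essinf|T_t'|$. The latter is at least $\Gamma(U)w_Z$ for small $\delta$, and it makes the weights in each $\cZ_t$ equal.

For small $\delta$, all weights in $\cZ_0$ are at most $2/\lam$. In case ($\beta$) this is immediate. In case ($\alpha$), the weight of $Z\in\cZ_0$ is at most $\prod_t(g_t(x_{t-1})+\delta)$ along the orbit $(x_t)$ of any $x_0\in Z$. For almost every $x_0$ we have $\prod_tg_t(x_{t-1})\le1/\lam$, and the $g_t$ are bounded.

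\smallskip\noindent\emph{The basic estimate.}
Let $b_{k,t}$ be the function $b_k$ associated with $\cZ_t$ and $\tau$. Lemma~\ref{L:T} and extension from intervals, applied on each element of the partition, give for $f\ge0$
\begin{align}
\cE_{\cZ_t}(\cL_tf,\rho)&\ge e^{-C\rho^\ga}\cE_{\cZ_{t-1}}(f,\rho),\label{E:Tstep}\\
\cE_{\cZ_t}(K_kf,\rho)&\ge(1-b_{k,t}(\rho))\,\cE_{\cZ_t}(f,\tau\rho).\notag
\end{align}
Composing these,
\[
\cE(P1_J,\rho)\ge e^{-C\rho^\ga}\prod_{t=1}^m\bigl(1-b_{k,t}(\tau^{m-t}\rho)\bigr)\ \cE_{\cZ_0}(1_J,2\rho).
\]
Let $r=4\rho/\lam$, and let $\ell_0$ be the least length of an element of $\cZ_0$. The interval $J$ meets at most $2+|J|/\ell_0$ elements. So, for $r\le\ell_0/2$,
\[
\cE_{\cZ_0}(1_J,2\rho)\ge|J|-r(2+|J|/\ell_0)\ge(1-r/\ell_0)(|J|-4r).
\]
Since $4r\le\theta\rho$, after enlarging $C$ we obtain for all $\rho$
\begin{equation}\label{E:prod}
1-a(\rho)\ge(1-C\rho^\ga)_+\prod_{t=1}^m\bigl(1-b_{k,t}(\tau^{m-t}\rho)\bigr).
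\end{equation}
By the third inequality in (K1), $b_{k,t}(\rho)=0$ once $(\tau-1)w_Z\rho\ge2h_k$ for all $Z\in\cZ_t$. Together with \eqref{E:prod}, this gives (H1a). Condition (K2) gives (H1b). In case ($\alpha$), condition (K3) with $\eta/(2m)$ in place of $\eta$ gives (H1c).

\smallskip\noindent\emph{Condition (H1c) in case ($\beta$).}
We may assume $\eta\le\frac12$. We have $P=\Ex P_\xi$, where $P_\xi$ is the transfer operator of the composition of the maps $T_t+\xi_t\bmod1$, and the $\xi_t$ are independent with law $Q_k$.

Fix $\xi$. Reduction modulo $1$ splits each $U\in\mathcal U_t$ into at most two intervals. Repeating the construction above for the shifted maps gives a partition $\cZ^\xi$ with at most $n_*=\prod_t2\#\mathcal U_t$ elements. Put $r=2\rho/\lam$. Applying \eqref{E:Tstep} $m$ times gives
\[
\cE(P_\xi1_J,\rho)\ge e^{-C\rho^\ga}\sum_{Z\in\cZ^\xi}(|J\cap Z|-r)_+,
\]
with $C$ independent of $\xi$. At most two elements meet $J$ without being contained in it. At most $\eta|J|/r$ of the elements contained in $J$ are longer than $r/\eta$. Hence the sum is at least
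\[
(1-\eta)|J|-2r-r\Psi_\xi(r),\qquad\text{where }\Psi_\xi(r)=\sum_{Z\in\cZ^\xi,\ |Z|\le r/\eta}\min(|Z|/r,1).
\]
As $\rho$ runs over the dyadic numbers, each $Z$ contributes at most $3+\log_2(1/\eta)$ in total to $\Psi_\xi(r)$. So $\Ex\Psi_\xi(r)\le1$ for all but at most $n_*(3+\log_2(1/\eta))$ dyadic $\rho$. For the other dyadic scales, superadditivity and $6r\le\theta\rho$ give
\[
\cE(P1_J,\rho)\ge e^{-C\rho^\ga}(1-\eta)(|J|-\theta\rho).
\]
Thus $a(\rho)\le2\eta$ at these scales once $C\rho^\ga\le\eta$. Since $\eta$ was arbitrary, (H1c) follows.\qed

\end{document}
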